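\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\I}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Ac}{{\rm\bf(A$_C$)}}
\newcommand{\Ap}{{\rm\bf(A$_p$)}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}\quad}
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{Existence of Power Forward Performance Processes\\ in Semimartingale Markets with Nonconvex Constraints}
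\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which semimartingale markets carry a forward investment performance process (FIPP) of power type. We first extend the characterization of Bo, Capponi and Zhou to every semimartingale and every measurable constraint containing the origin. Such a characterization involves an unknown process and a true martingale condition. Our main theorem eliminates both. For all compact constraints, convex or not, and for a class of unbounded ones, a power FIPP exists if and only if one predictable process, determined pointwise by the market data, is integrable along the paths. No test of this kind is valid for all closed constraints. We also show that existence is governed by a critical power, which can take any value in $[-\infty,1]$. For constraints that are closed modulo null investments, absence of unbounded profit with bounded risk yields a FIPP for every negative power, and this range is optimal.
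\end{abstract}

\section{Introduction}

In Merton's problem, a utility function is attached to a terminal date and earlier preferences are computed backward from it. The forward criteria of Musiela and Zariphopoulou \cite{MZ} and of Henderson and Hobson \cite{HH} start instead from today's utility. One looks for a random field that is a supermartingale along every admissible wealth process and a martingale along at least one of them. There is no terminal problem whose value function would supply this field, so its existence has to be decided separately. We study this question for the power fields
\begin{equation}\label{U}
U_t(x)=\frac{e^{D_t}}{p}\,x^p,\qquad p\in\II:=(-\infty,0)\cup(0,1).
\end{equation}

Much is known about how to recognize a FIPP. \v{Z}itkovi\'c \cite{Zit} gives a dual description of self-generating fields. Choulli and Ma \cite{CM} describe the power FIPPs of unconstrained, locally bounded markets through minimal Hellinger densities. Liang and Zariphopoulou \cite{LZ} construct them in constrained Brownian factor models. Our starting point is Theorem~3.3 of Bo, Capponi and Zhou \cite{BCZ}, which gives necessary and sufficient conditions for \eqref{U} to be a FIPP. It assumes that the constraint is compact and convex, that the characteristics are absolutely continuous in time, that $e^D$ is a special semimartingale, and that its local martingale factor is the density process of an equivalent measure. For the classical problem, Nutz \cite{Nutz12} derives the corresponding Bellman equation, and verification theorems, for general semimartingales and closed constraints.

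The theorem of \cite{BCZ} tests a given $D$. It does not tell whether some $D$ passes the test, and two obstacles stand in the way. First, the pointwise optimal portfolio need not be integrable. \v{C}ern\'y and Ruf \cite{CR} give integrability criteria for it in the absence of exogenous constraints. Second, the utility of the optimal wealth is a priori only a local martingale. For this reason, one often works with local forward processes \cite{ASS} or imposes Novikov-type conditions \cite{AS}. Under convex constraints, both obstacles can be avoided by measuring wealth against the num\'eraire portfolio. By Karatzas and Kardaras \cite{KK}, this portfolio exists exactly when there is no unbounded profit with bounded risk (NUPBR). Without convexity, that route is not available.

We prove three theorems. Theorem~\ref{T:char} characterizes power FIPPs without any of the four assumptions of \cite{BCZ} listed above. Theorem~\ref{T:exist}, our main result, reduces existence to an integral test that involves only the market and the constraint. It covers all compact constraints and all powers. Its proof shows that a local forward process can always be converted into a true one. Example~\ref{E:sharp} shows that neither of its two assumptions can be dropped. Theorem~\ref{T:crit} then describes the set of powers for which a FIPP exists. This set has a critical value $p^*$, and
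\[
p^*>0\quad\Longrightarrow\quad\text{NUPBR}\quad\Longrightarrow\quad p^*\ge0 .
\]
Neither implication can be reversed. Under convex constraints $p^*$ is $-\infty$ or $1$, whereas one continuous asset with a two-point constraint produces every intermediate value.

Section~\ref{S:model} sets up the model. Section~\ref{S:char} contains the characterization, Section~\ref{S:exist} the existence theorem, and Section~\ref{S:crit} the study of the critical power. The lemmas are proved in the Appendix. Unexplained terminology is that of \cite{JS}.

\medskip
\noindent{\bf List of symbols}

\smallskip
\noindent{\small\begin{tabular}{ll}
\hline
$H\cdot S$, $\cE(S)$ & Stochastic integral, stochastic exponential\\
$A$; a.e. & Clock of the characteristics; almost everywhere for $P\otimes dA$\\
$\cP$, $\bar\cP$ & Predictable $\sigma$-field and its completion for $P\otimes dA$\\
$L(A)$ & Predictable processes $a$ with $|a|\cdot A_t<\infty$ a.s.\ for every $t$\\
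$h(u)$ & The truncation $u\I_{|u|\le1}$, in any dimension\\
$f_p(x)$ & $(x^p-1)/p$ for $p\ne0$ and $\log x$ for $p=0$, with $0^p=\infty$ for $p<0$\\
$S$ is carried by $\Sigma$ & $S-S_0=\I_\Sigma\cdot S$, where $\Sigma\in\cP$\\
\hline
\end{tabular}}

\section{The Model}\label{S:model}

Section~\ref{S:market} introduces the market and Section~\ref{S:fipp} the performance criterion. Section~\ref{S:budget} collects the local objects and the assumptions. The filtration of $(\Omega,\F,(\F_t)_{t\ge0},P)$ is right-continuous and complete, and $\F_0$ is trivial.

\subsection{Market and strategies}\label{S:market}

The interest rate is zero. The returns of $n$ risky assets form an arbitrary semimartingale $R$ with $R_0=0$. Let $(b,c,F)$ be its differential characteristics, relative to $h$ and to a predictable increasing process $A$, chosen as in \cite[II.2.9]{JS}. The process $A$ may jump. We enlarge it whenever another semimartingale has to be described with the same clock. This multiplies all rates below by the density of the old clock and affects none of our conditions.

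The constraint is a set-valued process $\cC$ with graph in $\cP\otimes\mathcal B(\R^n)$ and with $0\in\cC$. Let $\Gamma$ be the set of predictable, $R$-integrable, $\cC$-valued processes $\pi$ with $\pi^\top\Delta R\ge-1$. One unit invested at time $s$ grows to
\[
X^{s,\pi}:=\cE(\I_{(s,\infty)}\pi\cdot R),\qquad X^\pi:=X^{0,\pi}.
\]
A time at which $\pi^\top\Delta R=-1$ is a \emph{ruin time}. Each bounded interval contains finitely many of them. We put $\Gamma_p:=\Gamma$ for $p>0$. For $p\le0$, $\Gamma_p$ consists of the strategies in $\Gamma$ without ruin times. NUPBR means that $\{X^\pi_T:\pi\in\Gamma\}$ is bounded in probability for each $T<\infty$.

By \cite[III.6.30]{JS}, a predictable $\pi$ is $R$-integrable if and only if $\fs(\pi)\in L(A)$, where
\begin{equation}\label{size}
\begin{split}
\fs(y)&:=y^\top cy+\int(|y^\top u|^2\wedge1)F(du)+|\beta(y)|,\\
\beta(y)&:=y^\top b+\int\{y^\top u\I_{|y^\top u|\le1}-y^\top h(u)\}F(du).
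\end{split}
\end{equation}

\subsection{Admissibility and FIPP}\label{S:fipp}

Let $p\in\II$, let $D$ be any real-valued c\`adl\`ag adapted process, and define $U$ by \eqref{U}. The normalized utility of wealth started at time $s$ is
\[
Z^{s,\pi}_t:=e^{D_{t\vee s}-D_s}(X^{s,\pi}_t)^p .
\]

\begin{definition}\label{D:fipp}
A strategy $\pi\in\Gamma$ is \emph{admissible} if $U(X^\pi)^-$ is of class (DL). The field $U$ is a \emph{FIPP of order $p$}, with optimal strategy $\pi^*\in\Gamma$, if $U(X^\pi)$ is a supermartingale for every admissible $\pi$ and $Z^{s,\pi^*}$ is a martingale for every $s\ge0$.
\end{definition}

In \cite{BCZ}, the martingale property is required for $s=0$ only. The two definitions agree if $X^{\pi^*}>0$, which is automatic for $p<0$. It is also automatic if $p>0$ and $\cC$ is convex. In that case the wealth processes form a convex set, and comparison with $(1-\varepsilon)X^{\pi^*}+\varepsilon$ gives
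\[
(1-\varepsilon)^p+\varepsilon^pE\big[e^{D_t-D_0}\I_{X^{\pi^*}_t=0}\big]\le1 ,
\]
which excludes ruin as $\varepsilon\downarrow0$. Without convexity, ruin can be optimal \cite[Section~2.4]{Nutz12}. Definition~\ref{D:fipp} then asks that $\pi^*$ remain optimal for an investor who enters later.

\subsection{Budget constraint and assumptions}\label{S:budget}

Following \cite{KK}, we introduce the budget constraint and the null investments,
\[
\cC^0:=\{y:F(y^\top u<-1)=0\},\qquad \cN:=\{y:cy=0,\ F(y^\top u\ne0)=0,\ y^\top b=0\}.
\]
Both are invariant under equivalent changes of measure. Put $\cK:=\cC\cap\cC^0$. Up to null sets, $\Gamma$ consists of the $R$-integrable predictable selections of $\cK$. For $y\in\cC^0$, let
\begin{equation}\label{Phi}
\Phi_p(y):=y^\top b+\frac{p-1}2y^\top cy+\int\{f_p(1+y^\top u)-y^\top h(u)\}F(du),\qquad \phi_p:=\sup_{\cK}\Phi_p\ge0 .
\end{equation}
For $p\in\II$ we have $p\Phi_p\in(-\infty,\infty]$. We use $\Phi_0$ only where $\Phi_q<\infty$ for some $q>0$. Like $f_p$, the function $\Phi_p$ is nondecreasing in $p$.

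By \emph{measurable selection} we mean the following fact \cite[III.22--23]{CV}. If $\Theta$ is Polish, a set in $\bar\cP\otimes\mathcal B(\Theta)$ has its projection in $\bar\cP$ and admits a measurable section over that projection. In particular, $\phi_p$ is $\bar\cP$-measurable. We always pass to predictable versions.

The following assumptions are not used in Section~\ref{S:char}.
\begin{itemize}
\item[\Ac] $\cC$ is closed-valued, and $\cC+\cN$ is closed a.e.
\item[\Ap] There are $q\in(p\vee0,1)$ and $Q\sim P$ such that $\phi_q$, computed under $Q$, is finite a.e.
\end{itemize}
Assumption \Ac{} is the usual closedness condition for constrained integrands; see \cite{CS,KK}. Assumption \Ap{} requires no integrability in time.

\emph{If $\cC$ is compact-valued, both assumptions hold for all $p$.} This is clear for \Ac. For \Ap, choose $Q\sim P$ under which the variables $\sup_{t\le k}|R_t|$, $k\in\mathbb N$, are integrable. Under $Q$ the process $R$ is special, and $\Phi_q(y)\le y^\top\big(b+\int(u-h(u))F(du)\big)$.

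\section{Power FIPP: Characterization}\label{S:char}

Section~\ref{S:drift} computes the drift of the utility along a strategy. Section~\ref{S:charthm} deduces the characterization.

\subsection{Drift rates and local solutions}\label{S:drift}

A scalar semimartingale $G$ with $G_0=0$ and $\Delta G\ge-1$ has the \emph{drift rate} $\gamma:=b^G+\int_{x>1}xF^G(dx)\in(-\infty,\infty]$. We always have $\gamma^-\in L(A)$. By \cite[II.2.29]{JS}, $G$ is special if and only if $\gamma\in L(A)$, and then $G-\gamma\cdot A$ is a local martingale. Hence, for $\Sigma\in\cP$, the process $\I_\Sigma\cdot G$ is a local supermartingale (a local martingale) if and only if $\gamma\le0$ ($\gamma=0$) a.e.\ on $\Sigma$.

Let $D$ be a semimartingale. The joint characteristics of $(R,D)$, relative to $(h(u),h(v))$, contain the additional entries $b^D,c^D,c^{RD}$ and a jump kernel $\bar F(du,dv)$. For $y\in\cC^0$, set
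\begin{equation}\label{Psi}
\begin{split}
\Psi^D_p(y):={}&\frac1p\Big(b^D+\frac{c^D}2\Big)+y^\top(b+c^{RD})+\frac{p-1}2y^\top cy\\
&+\int\Big\{\frac{e^v(1+y^\top u)^p-1-h(v)}p-y^\top h(u)\Big\}\bar F(du,dv).
\end{split}
\end{equation}
Then $p\Psi^D_p\in(-\infty,\infty]$ and $\Psi^0_p=\Phi_p$. For $\pi\in\Gamma_p$, set
\begin{equation}\label{G}
\begin{split}
G_p(D,\pi):={}&D-D_0+p\pi\cdot R+\Big(\frac{c^D}2+p\pi^\top c^{RD}+\frac{p(p-1)}2\pi^\top c\pi\Big)\cdot A\\
&+\sum\big\{e^{\Delta D}(1+\pi^\top\Delta R)^p-1-\Delta D-p\pi^\top\Delta R\big\}.
\end{split}
\end{equation}

\begin{definition}
A semimartingale $D$ is a \emph{$p$-deflator} if $\sup_\cK\Psi^D_p\le0$ a.e. If, moreover, $\pi\in\Gamma$ satisfies $\Psi^D_p(\pi)=0$ a.e., then $(D,\pi)$ is a \emph{local solution of order $p$}.
\end{definition}

For $p<0$, $\Psi^D_p(y)>-\infty$ forces $F(y^\top u=-1)=0$. The strategy of a local solution therefore belongs to $\Gamma_p$.

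\begin{lemma}\label{L:rules}
Let $p\in\II$, let $D$ be a semimartingale, and let $\pi\in\Gamma_p$.
\begin{itemize}
\item[\rm(i)] $Z^{s,\pi}=\cE(\I_{(s,\infty)}\cdot G_p(D,\pi))$, and $G_p(D,\pi)$ has drift rate $p\Psi^D_p(\pi)$. For $\Sigma\in\cP$, we have $\I_\Sigma\cdot G_p(D,\pi)=G_p(\I_\Sigma\cdot D,\I_\Sigma\pi)$.
\item[\rm(ii)] If $a\in L(A)$, $1+a\Delta A>0$ and $D'=D-\log\cE(a\cdot A)$, then $p\Psi^{D'}_p(\pi)=(p\Psi^D_p(\pi)-a)/(1+a\Delta A)$.
\item[\rm(iii)] Let $Q\sim P$ have density process $\cE(M)$. Then $\Psi^D_p(\pi)$ computed under $Q$ equals $\Psi^{D+\log\cE(M)}_p(\pi)$ computed under $P$.
\item[\rm(iv)] $D$ is a $p$-deflator if and only if $\Psi^D_p(\pi')\le0$ a.e.\ for each $\pi'\in\Gamma_p$. For $p>0$, this holds if and only if every $Z^{0,\pi'}$ is a supermartingale.
\end{itemize}
\end{lemma}

By (i) and (iv), local solutions can be \emph{pasted}. If $(D^1,\pi^1)$ and $(D^2,\pi^2)$ are local solutions and $\Sigma\in\cP$, then so is $(\I_\Sigma\cdot D^1+\I_{\Sigma^c}\cdot D^2,\ \I_\Sigma\pi^1+\I_{\Sigma^c}\pi^2)$.

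\subsection{Characterization of $U$ as a FIPP}\label{S:charthm}

\begin{theorem}\label{T:char}
Let $p\in\II$ and $\pi^*\in\Gamma$, and let $D$ be c\`adl\`ag and adapted. The field \eqref{U} is a FIPP with optimal strategy $\pi^*$ if and only if
\begin{itemize}
\item[\rm(i)] $D$ is a semimartingale;
\item[\rm(ii)] $\Psi^D_p(\pi^*)=\sup_\cK\Psi^D_p=0$ a.e.;
\item[\rm(iii)] $E[Z^{s,\pi^*}_t]=1$ for all $0\le s\le t$.
\end{itemize}
\end{theorem}

\pf{Theorem~\ref{T:char}}
$\Longleftarrow$ Each $Z^{s,\pi^*}$ is a nonnegative local martingale with constant mean, hence a martingale. For $p>0$, the supermartingale property is Lemma~\ref{L:rules}(iv). Let $p<0$ and let $\pi$ be admissible. Then $Z^{0,\pi}$ is of class (DL), so it is finite and special, and $\pi\in\Gamma_p$. The drift rate $p\Psi^D_p(\pi)$ is nonnegative. Thus $Z^{0,\pi}$ is a local submartingale of class (DL), hence a submartingale.

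$\Longrightarrow$ We distinguish two cases.

{\bf(a)} Let $p>0$. Every strategy is admissible. Taking $\pi=0$ shows that $e^D$ is a supermartingale, which gives (i). By Lemma~\ref{L:rules}(iv), $D$ is a $p$-deflator. Let $\zeta_s$ be the first ruin time of $\pi^*$ after $s$. The martingale $Z^{s,\pi^*}$ has positive left limits on $(s,\zeta_s]$, so $\Psi^D_p(\pi^*)=0$ a.e.\ there. For rational $s\ge0$ these intervals cover $(0,\infty)$. This proves (ii), and (iii) is clear.

{\bf(b)} Let $p<0$. Then $X^{\pi^*}>0$, and $D=D_0+\log Z^{0,\pi^*}-p\log X^{\pi^*}$ is a semimartingale. The martingale property gives (iii) and $\Psi^D_p(\pi^*)=0$. Suppose that $\Sigma:=\{\Psi^D_p(\pi)>0\}$ is not null for some $\pi\in\Gamma_p$, and put $\pi':=\I_\Sigma\pi+\I_{\Sigma^c}\pi^*$. Then $Z':=Z^{0,\pi'}$ is a positive local supermartingale with strictly negative drift on $\Sigma$. Choose a bounded stopping time $\tau$ such that $\sup_{r\le\tau}Z'_r$ is integrable and $E[Z'_\tau]<1$.

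Let $\pi''$ equal $\pi'$ up to $\tau$ and $\pi^*$ afterward, and put $Z'':=Z^{0,\pi''}$. For any constant $T\ge\tau$ and $t\le T$, the martingale property of $Z^{0,\pi^*}$ yields
\[
E[Z''_T]=E[Z'_\tau]<1,\qquad Z''_t\le\sup_{r\le\tau}Z'_r+E[Z''_T\mid\F_t].
\]
So $\pi''$ is admissible, but $Z''$ is not a submartingale. This contradiction and Lemma~\ref{L:rules}(iv) prove (ii).\epf

\begin{remark}
In the setting of \cite{BCZ}, $\Psi^D_p$ is the sum of their function $\Phi^M_p$ and of $p^{-1}\{b^D+c^D/2+\int(e^v-1-h(v))F^D(dv)\}$. Hence Theorem~\ref{T:char} contains their Theorem~3.3. The proof follows the drift-rate method of Nutz \cite{Nutz12}. Beyond that work, it allows constraints that are not closed, optimal wealth that vanishes, and processes $e^D$ that are not special. The next example shows that the last point matters for existence.
\end{remark}

\begin{example}
Let $p<0$ and $R_t=(N_t,t)$, where $N$ is a standard Poisson process. For $t>0$, let $\cC_t=\{0,\ \pi^*_t,\ (0,1/t)\}$ with $\pi^*_t=(e^{1/t}-1,0)$. For $D=-p\log X^{\pi^*}$, we have $Z^{s,\pi^*}=1$ and
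\[
\Psi^D_p(y)=y_2-\big(e^{|p|/t}(1+y_1)^p-1\big)/|p|\le0\quad\text{on }\cC_t .
\]
So a FIPP exists. On the other hand, every $p$-deflator satisfies $\Psi^D_p(0)\,dA+dt/t\le0$. Therefore $p\Psi^D_p(0)\notin L(A)$, and $e^D$ is not special for any FIPP in this market.
\end{example}

By Theorem~\ref{T:char}, Lemma~\ref{L:rules}(iii) and Bayes' rule, the map $D\mapsto D+\log\cE(M)$ carries deflators, local solutions and FIPPs under $Q$ to the same objects under $P$. We may thus change to an equivalent measure when proving existence.

\section{Existence of a Power FIPP}\label{S:exist}

Section~\ref{S:test} states the integral test. Section~\ref{S:constr} proves it by constructing a FIPP from a local solution. Section~\ref{S:sharp} shows that its assumptions are needed.

\subsection{The integral test}\label{S:test}

Fix $(\omega,t)$. Put $\tilde F:=F$ if $\Delta A=0$, and $\tilde F:=F+(1/\Delta A-F(\R^n))\delta_0$ if $\Delta A>0$. In the second case, $\Delta A\,\tilde F$ is the conditional law of $\Delta R$. Consider triples $\theta=(\pi,\alpha,\xi)$, where $\pi\in\cK$, $\alpha\in\R^n$, and $\xi:\R^n\to(0,\infty)$ is Borel. The pair $(\alpha,\xi)$ distorts the drift and the jump intensity of $R$. With $z(u):=\xi(u)(1+\pi^\top u)^p$, define the cost
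\[
\fc(\theta):=\fs(\pi)+\alpha^\top c\alpha+\int\big(\sqrt{z(u)}-1\big)^2\tilde F(du).
\]
The last two terms are modeled on the Hellinger process \cite[Chapter~IV]{JS}. If $\fc(\theta)<\infty$, the distorted gain from replacing $\pi$ by $y\in\cC^0$ is
\begin{equation}\label{Xi}
\begin{split}
\Xi^\theta(y):={}&(y-\pi)^\top(b+c\alpha)+\frac{p-1}2(y^\top cy-\pi^\top c\pi)\\
&+\int\big\{\xi(u)[f_p(1+y^\top u)-f_p(1+\pi^\top u)]-(y-\pi)^\top h(u)\big\}F(du).
\end{split}
\end{equation}
Call $\theta$ \emph{consistent} if $\fc(\theta)<\infty$, if $\Xi^\theta\le0$ on $\cK$, and if $\Delta A\int z\,d\tilde F=1$ whenever $\Delta A>0$. Let
\begin{equation}\label{rho}
\rho_p:=\inf\{\fc(\theta):\theta\text{ is consistent}\},\qquad\inf\emptyset:=\infty .
\end{equation}
This number depends only on the values of $b,c,F,\Delta A$ and $\cC$ at $(\omega,t)$. For continuous $R$, it is the value of a finite-dimensional problem:
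\[
\rho_p=\inf\Big\{\alpha^\top c\alpha+\pi^\top c\pi+|\pi^\top b|:\ \alpha\in\R^n,\ \pi\text{ maximizes }y^\top(b+c\alpha)-\tfrac{1-p}2y^\top cy\text{ on }\cC\Big\}.
\]

\begin{theorem}\label{T:exist}
Let $p\in\II$. Suppose that $\cC$ is compact-valued or, more generally, that \Ac{} and \Ap{} hold. The following are equivalent:
\begin{itemize}
\item[\rm(i)] there is a FIPP of order $p$;
\item[\rm(ii)] there is a local solution of order $p$;
\item[\rm(iii)] $\int_0^T\rho_p\,dA<\infty$ a.s.\ for every $T<\infty$.
\end{itemize}
Moreover, for every local solution $(D,\pi)$ and all $T,\varepsilon>0$, there is a FIPP whose exponent and optimal strategy coincide with $D$ and $\pi$ up to a stopping time $\tau$ with $P(\tau<T)\le\varepsilon$.
\end{theorem}

\subsection{From a local solution to a FIPP}\label{S:constr}

The proof uses five lemmas. The first identifies the meaning of the test.

\begin{lemma}\label{L:rho}
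If $\cC$ is closed-valued, then $\rho_p$ is $\bar\cP$-measurable, and a local solution of order $p$ exists if and only if $\rho_p\in L(A)$.
\end{lemma}

The next three compare different powers. By a \emph{local solution of order $0$} we mean a pair $(0,\pi)$, with $\pi\in\Gamma_0$, such that $\Phi_0(\pi)=\phi_0<\infty$ a.e. Its process $G_0(0,\pi)$ is zero.

\begin{lemma}\label{L:max}
Let \Ac{} hold.
\begin{itemize}
\item[\rm(i)] NUPBR implies that $\phi_q\in L(A)$ for all $q<0$.
\item[\rm(ii)] Let $q\in\II$ and $\phi_q\in L(A)$. Suppose that $q>0$, or that $\cC$ is compact-valued, or that NUPBR holds. Then, for each real $p<q$, there is $\pi\in\Gamma_p$ such that $(-\log\cE(p\phi_p\cdot A),\pi)$ is a local solution of order $p$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{L:bench}
Let $p<q\le0$, and let $(D,\pi)$ be a local solution of order $q$. Then $(D+(q-p)\log X^\pi,\pi)$ is a local solution of order $p$ with the same process $G$.
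\end{lemma}

This is the benchmarking device of \cite{MZ}, with the optimal wealth as benchmark.

\begin{lemma}\label{L:interp}
Let $0<q'<q<1$. If some $q$-deflator is bounded from below by a constant, then $\phi_{q'}\in L(A)$.
\end{lemma}

The last lemma produces true martingales. Let $\sigma\le T$ be a stopping time. An \emph{$\varepsilon$-step from $\sigma$ toward $T$} consists of a local solution of order $p$, with process $G$, and a stopping time $\sigma'\in[\sigma,T]$ such that
\begin{gather}
\cE(\I_{(s\vee\sigma,\sigma']}\cdot G)\text{ is a martingale for every }s\ge0,\label{step1}\\
E\big[\big(1+\cE(\I_{(\sigma,\sigma']}\cdot G)_T\big)\I_{\sigma'<T}\big]\le\varepsilon .\label{step2}
\end{gather}

\begin{lemma}\label{L:glue}
If $\varepsilon$-steps exist for all $T$, all $\sigma\le T$ and all $\varepsilon>0$, then there is a FIPP of order $p$.
\end{lemma}

Stopping a given local solution does not produce such steps. The mass that a strict local martingale loses stays on the event $\{\sigma'<T\}$, however late we stop. We therefore keep the given solution only on a small predictable set. On the remaining set we build a new one, whose preferences are tilted against that event.

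\pf{Theorem~\ref{T:exist}}
Theorem~\ref{T:char} gives (i)$\Rightarrow$(ii), and Lemma~\ref{L:rho} gives (ii)$\Leftrightarrow$(iii). Let $(D^0,\pi^0)$ be a local solution, with local martingale $G^0:=G_p(D^0,\pi^0)$. In Steps 1--3 we prove (i) through Lemma~\ref{L:glue}. For this purpose we may assume that \Ap{} holds with $Q=P$, and we take a version of $\phi_q$ that is finite everywhere. Fix $T$, $\sigma\le T$ and $\varepsilon>0$.

{\bf Step 1. Splitting the market.}
The predictable sets $\Sigma_k:=\{\phi_q\le k,\ A\le k\}$ increase to $\Omega\times[0,\infty)$. Put $N^k:=\I_{(\sigma,T]\setminus\Sigma_k}\cdot G^0$. By dominated convergence, $\sup_t|N^k_t|$ and $[N^k,N^k]_T$ tend to zero in probability. Since $|\log\cE(N)-N|\le[N,N]$ as long as $[N,N]\le1/4$, it follows that $\cE(N^k)\to1$ uniformly in probability. Let
\[
\tau:=T\wedge\inf\{t:|\cE(N^k)_t-1|\ge1/2\},\qquad Z^0:=\cE(N^k)_{\cdot\wedge\tau}.
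\]
Then $\tau\ge\sigma$. The variable $\sup_tZ^0_t\le3/2+Z^0_\tau$ is integrable, so $Z^0$ is a martingale. As $k\to\infty$, we have $P(\tau<T)\to0$. By Fatou's lemma, also $E[Z^0_\tau\I_{\tau<T}]=1-E[Z^0_\tau\I_{\tau=T}]\to0$. Fix $k$ such that
\begin{equation}\label{small}
P(\tau<T)\le\varepsilon,\qquad E[Z^0_\tau\I_{\tau<T}]\le\varepsilon .
\end{equation}

Put $\Sigma:=\Sigma_k\cap(\sigma,\tau]$. The \emph{auxiliary market} has the constraint $\cC$ on $\Sigma$ and $\{0\}$ elsewhere. It satisfies \Ac, and its maximal rate of order $q$ is $\I_\Sigma\phi_q\in L(A)$. The process $B:=\cE(q\I_\Sigma\phi_q\cdot A)$ takes values in $[1,e^{k^2}]$. By Lemma~\ref{L:rules}(ii), $-\log B$ is a $q$-deflator of the auxiliary market.

Suppose that $(D^1,\pi^1)$ is a local solution of order $p$ in the auxiliary market, with $D^1_0=0$ and $D^1$ carried by $\Sigma$. By Lemma~\ref{L:rules}(i) and (iv),
\begin{equation}\label{pasted}
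(D^1+\I_{\Sigma^c}\cdot D^0,\ \pi^1+\I_{\Sigma^c}\pi^0)
\end{equation}
is a local solution in the original market. Denote its process by $G$. Semimartingales carried by disjoint sets have zero covariation, so
\[
\cE(\I_{(\sigma,\tau]}\cdot G)=Z^0Z^1,\qquad Z^1:=e^{D^1}(X^{\pi^1})^p .
\]

{\bf Step 2. The case $p<0$.}
Lemma~\ref{L:max}(ii) gives a local solution of order $0$ in the auxiliary market. Lemma~\ref{L:bench} turns it into a pair $(D^1,\pi^1)$ as above with $Z^1=1$. Take $\sigma':=\tau$. The local martingales in \eqref{step1} are dominated by $2\sup_tZ^0_t$. By \eqref{small}, we have a $2\varepsilon$-step.

{\bf Step 3. The case $p>0$.}
Define
\[
Y_t:=E[Z^0_\tau\I_{\tau<T}\mid\F_t],\qquad S:=\frac{\I_\Sigma}{Z^0_-}\cdot Y,\qquad\sigma':=\tau\wedge\inf\{t:|S_t|\ge1\}.
\]
We have $Y_0\le\varepsilon$ and $0\le Y\le Z^0$. On $\Sigma$, we have $Z^0=Z^0_-\ge1/2$. Thus the integrand is at most $2$, and $|\Delta S|\le1$. Burkholder's weak-type inequality \cite{Bur} provides a universal constant $C_B$ such that $aP(\sup_t|H\cdot Y_t|\ge a)\le C_BY_0$ for every nonnegative martingale $Y$, every predictable $H$ with $|H|\le1$, and every $a>0$. Hence
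\begin{equation}\label{Psmall}
P(\sigma'<T)\le(1+2C_B)\varepsilon .
\end{equation}
From now on $S$ is stopped at $\sigma'$, so that it is a martingale with $|S|\le2$.

Set $K:=1+e^{k^2}$ and $\lambda:=K/\varepsilon$. The submartingale $e^{-\lambda S}$ has a multiplicative decomposition $\cE(M)V$, where $M$ is a local martingale and $V\ge1$ is predictable and nondecreasing \cite[II.8.21]{JS}. Both factors are carried by $\Sigma$. Since $0<\cE(M)\le e^{2\lambda}$, the density $\cE(M)_T$ defines a probability $Q'\sim P$. Under $Q'$, the process $-\log B-\log\cE(M)$ is a $q$-deflator of the auxiliary market, and it is bounded from below.

Apply Lemma~\ref{L:interp} with some $q'\in(p,q)$, and then Lemma~\ref{L:max}(ii). We obtain a local solution $(D',\pi^1)$ of order $p$ for the auxiliary market under $Q'$. Here $D'$ starts at zero, is nonincreasing, and is carried by $\Sigma$. Under $P$, the pair $(D^1,\pi^1)$ is a local solution, where
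\begin{equation}\label{tilt}
D^1:=D'+\log\cE(M)=-\lambda S+(D'-\log V).
\end{equation}
The term in parentheses is nonincreasing. We use this pair in \eqref{pasted}.

We first verify \eqref{step1}. For each $s$, the process $Z^0(X^{s,\pi^1})^q/B$ is a supermartingale. Indeed, it is the product of a nonnegative martingale carried by $\Sigma^c$ and a nonnegative supermartingale carried by $\Sigma$. Consequently, $E[Z^0_\vartheta(X^{s,\pi^1}_\vartheta)^q]\le e^{k^2}$ for all stopping times $\vartheta\le T$. The inequality $x^p\le m^p+m^{p-q}x^q$, valid for all $m>0$, now shows that $Z^0(X^{s,\pi^1})^p$ is of class (D). With $m=1$ it gives
\begin{equation}\label{K}
E\big[Z^0_\vartheta(X^{s,\pi^1}_\vartheta)^p\big]\le K .
\end{equation}
By \eqref{tilt}, the local martingale in \eqref{step1} is dominated on $[0,\sigma']$ by $1+2e^{4\lambda}Z^0(X^{s,\pi^1})^p$. It is therefore a martingale.

We next verify \eqref{step2}. Let $\hat P$ be the probability with density $Z^0_{\sigma'}Z^1_{\sigma'}$. Since $[Z^0,S]=0$, we have
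\[
d(Y-Z^0S)=\I_{\Sigma^c}\,dY-S_-\,dZ^0\quad\text{on }[0,\sigma'].
\]
Up to $\sigma'$, the process $Y-Z^0S$ is thus a local martingale carried by $\Sigma^c$, while $Z^1$ is a local martingale carried by $\Sigma$. Their product is a local martingale dominated in absolute value by $3Z^0Z^1$, hence a martingale. This gives
\begin{equation}\label{key}
0\le E[Y_{\sigma'}Z^1_{\sigma'}]=Y_0+\hat E[S_{\sigma'}].
\end{equation}
On the other hand, \eqref{tilt} and \eqref{K} imply
\[
\lambda\hat E[S_{\sigma'}^+]\le\hat E[e^{\lambda S_{\sigma'}}]\le E\big[Z^0_{\sigma'}(X^{\pi^1}_{\sigma'})^p\big]\le K .
\]
So $\hat E[S^+_{\sigma'}]\le\varepsilon$. By \eqref{key}, $\hat E[S_{\sigma'}]\ge-\varepsilon$ and $E[Y_{\sigma'}Z^1_{\sigma'}]\le2\varepsilon$. In particular, $\hat E|S_{\sigma'}|\le3\varepsilon$. On $\{\sigma'<\tau\}$ we have $|S_{\sigma'}|\ge1$, and on $\{\sigma'=\tau<T\}$ we have $Y_{\sigma'}=Z^0_{\sigma'}$. Therefore
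\[
\hat P(\sigma'<T)\le\hat E|S_{\sigma'}|+E[Y_{\sigma'}Z^1_{\sigma'}]\le5\varepsilon .
\]
Together with \eqref{Psmall}, this gives a $(6+2C_B)\varepsilon$-step. Lemma~\ref{L:glue} now proves (i) for both signs of $p$.

{\bf Step 4. The last assertion.}
We return to the original measure. Let $(D,\pi)$ be a local solution with process $G$. Let $\zeta_0=0$, and let $\zeta_1,\zeta_2,\dots$ be the successive ruin times of $\pi$, which tend to infinity. Choose $m$ and a stopping time $\tau\le\zeta_m\wedge T$ with $P(\tau<T)\le\varepsilon$, such that $\cE(\I_{(\zeta_i,\tau]}\cdot G)$ is a martingale for each $i<m$. On $\{\zeta_i\le s<\zeta_{i+1}\wedge\tau\}\in\F_s$, the process $\cE(\I_{(s,\tau]}\cdot G)$ equals, after time $s$, the $i$th of these martingales divided by its positive value at $s$. Hence it is a martingale for every $s$.

After $\tau$, paste in the FIPP constructed above, whose process we call $G^*$. By Theorem~\ref{T:char}, it remains to check that $\cE(\I_{(\vartheta,\infty)}\cdot G^*)$ is a martingale for every bounded stopping time $\vartheta$. This is clear if $\vartheta$ takes finitely many values. In general, take such times $\vartheta_j\downarrow\vartheta$ and a constant $t\ge\vartheta_1$. Then
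\[
E\big[\cE(\I_{(\vartheta,\infty)}\cdot G^*)_t\big]=E\big[\cE(\I_{(\vartheta,\vartheta_j]}\cdot G^*)_t\big].
\]
By Fatou's lemma, the right side has lower limit at least one.\epf

\subsection{Necessity of the assumptions}\label{S:sharp}

One would like to have an integral test for every constraint. The following example rules this out.

\begin{example}\label{E:sharp}
Fix $p\in\II$. Let the filtration be generated by a Brownian motion $W$, and let $R_t=(W_t+\int_0^t\lambda_sds,\ t)$, where $\int_0^t\lambda_s^2ds<\infty$. Consider either of the constant constraints
\[
\cC'=\Big\{y:y_2=\tfrac{1-p}2y_1^2-\sqrt{|y_1|}\Big\},\qquad\cC''=\{0\}\cup\big([-1,1]\times[-1,0)\big).
\]
Since $\cN=\{0\}$, the first satisfies \Ac. The second is bounded and convex, and satisfies \Ap.

If $D$ has continuous martingale part $\alpha\cdot W$, the part of $\Psi^D_p(y)$ that depends on $y$ is, per unit of time,
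\[
(\lambda+\alpha)y_1-\tfrac{1-p}2y_1^2+y_2 .
\]
On either set, this function has a maximum only if $\alpha=-\lambda$, and the maximizer is then $y=0$. Hence $\rho_p=\lambda^2$, and the local solutions are exactly those with $\pi=0$ and $e^{D-D_0}=\cE(-\lambda\cdot W)$. Statements (ii) and (iii) of Theorem~\ref{T:exist} always hold. A FIPP exists, however, if and only if $\cE(-\lambda\cdot W)$ is a true martingale. This fails when $1/\lambda$ is a three-dimensional Bessel process driven by $W$ and started at one.

No other function of the current market data can replace $\rho_p$. Indeed, a FIPP does exist for $\lambda\I_{[0,\tau_k]}$, where $(\tau_k)$ localizes $\cE(-\lambda\cdot W)$. A pathwise integrability condition that holds for all these markets also holds for $\lambda$.
\end{example}

\section{The Critical Power}\label{S:crit}

We now let $p$ vary. Section~\ref{S:range} relates the feasible powers to arbitrage conditions, and Section~\ref{S:two} computes them in an example.

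\subsection{The range of feasible powers}\label{S:range}

Let $\cS$ be the set of $p\in\II$ for which a FIPP of order $p$ exists, and let $p^*:=\sup\cS\in[-\infty,1]$. For $q\in(0,1)$, consider the condition
\begin{itemize}
\item[\bf(B$_q$)] For each $T$, the convex hull of $\{(X^\pi_T)^q:\pi\in\Gamma\}$ is bounded in probability.
\end{itemize}

\begin{theorem}\label{T:crit}
Let \Ac{} hold.
\begin{itemize}
\item[\rm(i)] A FIPP exists for every $p\in\II$ with $p<p^*$.
\item[\rm(ii)] $p^*\vee0=\sup\{q\in(0,1):\text{\rm(B$_q$) holds}\}$, where the supremum of the empty set is $0$.
\item[\rm(iii)] If $p^*>0$, then NUPBR holds. If NUPBR holds, then $(-\infty,0)\subset\cS$.
\item[\rm(iv)] If $\cC$ is convex-valued, then $\cS=\II$ under NUPBR, and $\cS=\emptyset$ otherwise.
\item[\rm(v)] Let $\cC$ be compact-valued. Suppose that there is a constant $k$ such that, a.e., each $y\in\cK$ satisfies $1/k\le1+y^\top u\le k$ for $F$-almost all $u$, as is the case for continuous $R$. Then $p^*=\sup\{p\in\II:\phi_p\in L(A)\}$.
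\end{itemize}
\end{theorem}

\pf{Theorem~\ref{T:crit}}
{\bf(i) and (ii).} Let $q\in(0,1)$. If $D$ is a $q$-deflator, then $E[e^{D_T-D_0}\chi]\le1$ for every $\chi$ in the convex hull above, so (B$_q$) holds. We show that, in turn, (B$_q$) implies $\II\cap(-\infty,q)\subset\cS$.

A convex set of nonnegative random variables that is bounded in probability is bounded in $L^1$ under some equivalent probability \cite[Lemma~2.3]{BS}. So for each $k\in\mathbb N$ there is a random variable $\eta_k>0$ with $\sup_\pi E[\eta_k(X^\pi_k)^q]<\infty$. After scaling, $P(\eta_k<1)\le2^{-k}$. Then $1\wedge\inf_k\eta_k>0$ a.s. Using this variable as an unnormalized density, we may assume that
\begin{equation}\label{moment}
\sup_{\pi\in\Gamma}E[(X^\pi_T)^q]<\infty\quad\text{for all }T .
\end{equation}
Since strategies can be stopped, the same bound holds at all stopping times not exceeding $T$.

Fix $T$ and consider the opportunity process of \cite{Nutz10},
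\[
\ell_t:=\operatorname*{ess\,sup}_{\pi\in\Gamma}E[(X^{t,\pi}_T)^q\mid\F_t]\ge1,\qquad t\le T .
\]
The family of conditional expectations is directed upward, and strategies can be concatenated. Monotone convergence gives $E[(X^{s,\pi}_t)^q\ell_t\mid\F_s]\le\ell_s$ for $s\le t$. As $\ell_0<\infty$, each $\ell(X^\pi)^q$ is a supermartingale on $[0,T]$. This remains true when $\ell$ is replaced by its right limits along the rationals, with value one from $T$ on. Then $\log\ell\ge0$ is a $q$-deflator for the market in which trading ends at $T$. Since $T$ is arbitrary, Lemma~\ref{L:interp} gives $\phi_{q'}\in L(A)$ for all $q'\in(0,q)$.

For $p\in(0,q)$, Lemma~\ref{L:max}(ii) now yields a local solution $(D,\pi)$ with $D$ nonincreasing. Thus $Z^{s,\pi}\le(X^{s,\pi})^p$. By \eqref{moment}, these processes are bounded in $L^{q/p}$ over the stopping times not exceeding $T$. They are therefore martingales, and $p\in\cS$. For $p<0$, take a local solution of order $0$ and apply Lemma~\ref{L:bench}. The result has $G=0$ and is a FIPP.

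This proves (ii). It also shows that every $q\in\cS\cap(0,1)$ has $\II\cap(-\infty,q)\subset\cS$. For negative $q\in\cS$, the same inclusion follows from Lemma~\ref{L:bench}, because $G$ is unchanged. This proves (i).

{\bf(iii).} The first claim holds because (B$_q$) implies NUPBR. Assume NUPBR, and fix $p<0$, $T$ and a stopping time $\sigma\le T$. For $r\in(p,0)$, Lemma~\ref{L:max} gives a local solution $(D^r,\pi^r)$ of order $r$ with $D^r$ nondecreasing. By Lemma~\ref{L:bench}, its process $G^r$ also belongs to a local solution of order $p$. We have
\[
Z^r:=\cE(\I_{(\sigma,T]}\cdot G^r)\ge(X^{\pi'})^r,\qquad\pi':=\I_{(\sigma,T]}\pi^r\in\Gamma .
\]
By NUPBR and stopping, the variables $\sup_{t\le T}X^\pi_t$, $\pi\in\Gamma$, are bounded in probability. Hence $(1-\inf_tZ^r_t)^+\to0$ in probability as $r\uparrow0$.

Put $\sigma':=T\wedge\inf\{t:Z^r_t\ge2\}$. Stopped at $\sigma'$, the process $Z^r$ is a strictly positive martingale, which gives \eqref{step1}. Moreover,
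\[
E[(1+Z^r_{\sigma'})\I_{\sigma'<T}]\le3E[(Z^r_{\sigma'}-1)^+]=3E[(1-Z^r_{\sigma'})^+]\longrightarrow0 .
\]
Lemma~\ref{L:glue} shows that $p\in\cS$.

{\bf(iv).} The wealth processes form a convex set. By concavity of $x^q$, NUPBR implies (B$_q$) for all $q\in(0,1)$, so $\cS=\II$. Conversely, if $\cS\ne\emptyset$, there is a FIPP of some order $p<0$. Write $X^*:=X^{\pi^*}$ and $Z^*:=Z^{0,\pi^*}$. For $\pi\in\Gamma$ and $\varepsilon\in(0,1/2]$, the wealth process $(1-\varepsilon)X^*+\varepsilon X^\pi\ge X^*/2$ is admissible. Therefore
\[
E\big[Z^*_T\,\varepsilon^{-1}f_p\big(1+\varepsilon(X^\pi_T/X^*_T-1)\big)\big]\le0 .
\]
The integrand is at least $2f_p(1/2)Z^*_T$ and increases as $\varepsilon\downarrow0$. In the limit, $E[Z^*_TX^\pi_T/X^*_T]\le1$, which gives NUPBR.

{\bf(v).} Let $p<q$ belong to $\II$. If $\phi_q\in L(A)$, then $p\in\cS$ by Lemma~\ref{L:max}(ii) and Theorem~\ref{T:exist}. It remains to show that $q\in\cS$ implies $\phi_p\in L(A)$.

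Let $(D,\pi)$ be a local solution of order $q$. Since $G_q(D,\pi)$ is special and $(1+\pi^\top\Delta R)^{-q}$ is bounded, $e^D$ is special. Thus $L(A)$ contains $\Psi^D_q(0)$ and
\[
g:=c^D+\int\big(|e^v-1|^2\wedge|e^v-1|\big)\bar F(du,dv).
\]
For $y\in\cK$, put $m(y):=y^\top cy+\int(|y^\top u|^2\wedge1)F(du)$. By \eqref{gap} and \eqref{elem} below, $\Phi_q(y)-\Phi_p(y)\ge\delta m(y)$ for a constant $\delta>0$. The bound on the jumps makes $|f_q(1+y^\top u)|$ at most a constant multiple of $|y^\top u|\wedge1$. Young's inequality then gives a constant $C$ such that
\[
|\Psi^D_q(y)-\Psi^D_q(0)-\Phi_q(y)|=\Big|y^\top c^{RD}+\int(e^v-1)f_q(1+y^\top u)\bar F(du,dv)\Big|\le\delta m(y)+Cg .
\]
As $\Psi^D_q(y)\le0$, we conclude that $\phi_p\le-\Psi^D_q(0)+Cg\in L(A)$.\epf

\begin{remark}
Statement (iv) is included for comparison. It can also be obtained from the num\'eraire portfolio of \cite{KK}, and it parallels the viability theorem of Choulli, Deng and Ma \cite{CDM}. The other statements do not use convexity.

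The proof also shows how little is lost through \Ap{} when $p>0$. Under \Ac{} alone, the three statements of Theorem~\ref{T:exist} all hold if $p<p^*$. They all fail if $p>p^*$, because a local solution implies (B$_p$). For positive powers, the equivalence can therefore break down only at $p=p^*$.
\end{remark}

\subsection{A two-point constraint}\label{S:two}

\begin{example}
Let $W$ be a Brownian motion, let $p_0<1$, and put $m_t:=t^{-1/2}\I_{0<t\le1}$. Let $a$ be a deterministic $[0,1]$-valued Borel function with $a_t\to0$ as $t\downarrow0$. Consider
\[
R_t=W_t+\int_0^t\Big(\frac{1-p_0}2+a_s\Big)m_s\,ds,\qquad\cC_t=\{0,m_t\}.
\]
Then $\phi_p=m^2\big(a+(p-p_0)/2\big)^+$, and Theorem~\ref{T:crit}(v) gives $p^*=p_0$. If the constraint is replaced by its convex hull $[0,m_t]$, then each $\phi_p$ is at least a positive multiple of $m^2$, and no power FIPP exists.

Let $p=p_0\ne0$. A triple with $\pi=m$ costs at least $m^2$. For $t\le1$, a triple with $\pi=0$ is consistent exactly when $\alpha\le-am$. Hence $\rho_{p_0}=a^2m^2$, and Theorem~\ref{T:exist} yields
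\[
p_0\in\cS\quad\Longleftrightarrow\quad\int_0^1a_t^2\,\frac{dt}t<\infty .
\]
Both cases occur. For $a_t=1/\log(e/t)$, a critical FIPP exists although $\phi_{p_0}\notin L(A)$. So $\phi_p$ cannot replace $\rho_p$ in Theorem~\ref{T:exist}.

If $p_0\le0$, NUPBR fails. Indeed, for $\pi=m\I_{(\varepsilon,1]}$, the variable $\log X^\pi_1$ is Gaussian with nonnegative mean and variance $\log(1/\varepsilon)$. Taking $p_0=0$, we see that existence for all negative powers does not imply NUPBR.

Finally, take $a=0$ and shift the market to the interval $(1,2]$. Let $p_0$ be uniform on $(0,1)$, independent of $W$, and revealed at time $1$. Every $(X^\pi)^{p_0}$ is then a positive local martingale, so NUPBR holds. Theorem~\ref{T:crit}(v) gives $p^*=0$. The range $(-\infty,0)$ in Theorem~\ref{T:crit}(iii) is therefore optimal.
\end{example}

\section*{Appendix: Proofs of Auxiliary Results}
\renewcommand{\theequation}{A.\arabic{equation}}
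\setcounter{equation}{0}

\pf{Lemma~\ref{L:rules}}
(i) The first identity is It\^o's formula up to the first ruin time after $s$. From that time on, both sides vanish. The drift rate is read off from \eqref{G} and the canonical representation of $(R,D)$; compare \cite[Section~3.1]{Nutz12}. The last identity is immediate from \eqref{G}.

(ii) Yor's formula gives $G_p(D,\pi)=a\cdot A+(1+a\Delta A)\cdot G_p(D',\pi)$. Compare the drift rates.

(iii) With $G:=G_p(D,\pi)$, we have $G_p(D+\log\cE(M),\pi)=G+[G,M]+M$. By Girsanov's theorem, $\I_\Sigma\cdot G$ is $Q$-special if and only if $\I_\Sigma\cdot(G+[G,M])$ is $P$-special, and their compensators then agree. Apply this on the predictable sets where one of the two drift rates is bounded.

(iv) Suppose that $\{\sup_\cK\Psi^D_p>0\}$ is not null. Measurable selection gives a bounded $\pi'\in\Gamma$ that satisfies $\Psi^D_p(\pi')>0$ on a predictable set that is not null, and vanishes off this set. Then $\pi'\in\Gamma_p$. This proves the first equivalence.

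Let $p>0$. If $D$ is a $p$-deflator, each $Z^{0,\pi'}$ is a nonnegative local supermartingale, hence a supermartingale. Conversely, the supermartingale property for $\I_{(s,\infty)}\pi'$ gives $\Psi^D_p(\pi')\le0$ a.e.\ on $(s,\zeta_s]$, where $\zeta_s$ is the first ruin time of $\pi'$ after $s$. Take the union over rational $s$.\epf

We record a consequence of \eqref{Psi} for the next proofs. If $\Psi^D_p(\pi)$ is finite, then
\begin{equation}\label{diff}
\begin{split}
\Psi^D_p(y)-\Psi^D_p(\pi)={}&(y-\pi)^\top(b+c^{RD})+\frac{p-1}2(y^\top cy-\pi^\top c\pi)\\
&+\int\big\{e^v[f_p(1+y^\top u)-f_p(1+\pi^\top u)]-(y-\pi)^\top h(u)\big\}\bar F(du,dv).
\end{split}
\end{equation}

\pf{Lemma~\ref{L:rho}}
We use the fact that $(\sqrt z-1)^2$ and $|z-1|^2\wedge|z-1|$ are comparable on $[0,\infty)$.

\emph{Measurability.} Let $\fc(\theta)<\infty$, and let $y$ range over a bounded subset of $\cC^0$. Near $u=0$, the integrand in \eqref{Xi} is dominated by a multiple of $|u|^2+|z-1||u|$, which is $F$-integrable there. Away from zero, $F$ is finite, $z$ is integrable, and $\xi(u)(1+y^\top u)^p\ge0$. So $\Xi^\theta$ is well defined and $p\Xi^\theta$ is lower semicontinuous.

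Each compact set $\cK_m:=\cK\cap\{|y|\le m\}$ has a dense sequence of $\bar\cP$-measurable selections \cite[III.30]{CV}. For $p>0$, lower semicontinuity allows us to compute $\sup_{\cK_m}\Xi^\theta$ along this sequence. For $p<0$, replace $(1+y^\top u)^p$ in \eqref{Xi} by its minimum with $j(1+\pi^\top u)^p$, where $j\ge2$. The resulting functions of $y$ are continuous and decrease to $\Xi^\theta$. By compactness, their maxima on $\cK_m$ decrease to $\sup_{\cK_m}\Xi^\theta$. In both cases, $\sup_\cK\Xi^\theta$ is obtained by countable operations.

It remains to parametrize $\xi$. Enumerate as $(g_i)$ the positive rational-valued simple functions on a countable algebra generating $\mathcal B(\R^n)$. For $\kappa\in\mathbb N^{\mathbb N}$, let $\xi_\kappa:=\lim_jg_{\kappa_j}$ where this limit exists in $(0,\infty)$, and $\xi_\kappa:=1$ elsewhere. For any $\sigma$-finite measure, every positive Borel function agrees almost everywhere with some $\xi_\kappa$. The triples are thus parametrized by the Polish space $\R^n\times\R^n\times\mathbb N^{\mathbb N}$, and both cost and consistency are jointly measurable. By measurable selection, $\rho_p$ is $\bar\cP$-measurable, and on $\{\rho_p<\infty\}$ we can select a consistent triple of cost at most $\rho_p+1$.

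\emph{Necessity.} Let $(D,\pi)$ be a local solution. We argue at a fixed $(\omega,t)$ outside a null set. The joint covariance matrix is positive semidefinite, so $c^{RD}=c\alpha$ for some $\alpha$ with $\alpha^\top c\alpha\le c^D$. If $\Delta A>0$, add to $\bar F$ an atom at the origin so that its total mass is $1/\Delta A$. The $u$-marginal is then $\tilde F$. If $\Delta A=0$, the same holds after restriction to $\{u\ne0\}$.

Let $\xi(u)$ be the conditional mean of $e^v$ given $u$. Then $z(u)$ is the conditional mean of $w:=e^v(1+\pi^\top u)^p$. The jumps of the local martingale $G_p(D,\pi)$ are given by $w-1$. Hence
\[
\int(\sqrt w-1)^2d\bar F\in L(A),\qquad\int(w-1)\,d\bar F=0\ \text{ on }\{\Delta A>0\}.
\]
The function $\xi$ is finite $\tilde F$-a.e. For $p<0$ this follows from $z<\infty$, and for $p>0$ from $\Psi^D_p(0)\le0$. Jensen's inequality gives
\[
\fc(\pi,\alpha,\xi)\le\fs(\pi)+c^D+\int(\sqrt w-1)^2d\bar F .
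\]
By \eqref{diff}, $\Xi^\theta=\Psi^D_p\le0$ on $\cK$. The triple is consistent, and so $\rho_p\in L(A)$.

\emph{Sufficiency.} Select a predictable triple that is a.e.\ consistent and has cost in $L(A)$. Take $(0,0,1)$ on the exceptional set. Then $\pi\in\Gamma_p$. Let $J:=\{\Delta R\ne0\}\cup\{\Delta A>0\}$ and $H:=(z(\Delta R)-1)\I_J$. The normalization in the definition of consistency says that $H$ has zero predictable projection. The bound on the cost shows that $\sum(H^2\wedge|H|)$, and hence $(\sum H^2)^{1/2}$, is locally integrable. By \cite[I.4.56]{JS}, there is a local martingale $N$ with $N_0=0$ and $\Delta N=H$. We choose its continuous part to be $(\alpha+p\pi)\cdot R^c$.

The jumps of $N$ equal $-1$ exactly at the ruin times of $\pi$. Let $O$ count these times, and put
\[
D:=\log\cE(N+O)-p\log\cE(\pi\cdot R+O)+\int\log\xi(\Delta R)\,dO .
\]
This semimartingale has continuous martingale part $\alpha\cdot R^c$ and jumps $\I_J\log\xi(\Delta R)$. For every $s$, we have $Z^{s,\pi}=\cE(\I_{(s,\infty)}\cdot N)$, so $G_p(D,\pi)=N$ and $\Psi^D_p(\pi)=0$. By \eqref{diff}, $\Psi^D_p=\Xi^\theta\le0$ on $\cK$.\epf

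\pf{Lemma~\ref{L:max}}
(i) Let $q<0$, and let $\pi\in\Gamma$ satisfy $\Phi_q(\pi)\ge0$. Then $\pi\in\Gamma_q$, and $G_q(0,\pi)$ has drift rate $a:=q\Phi_q(\pi)\le0$. So $a\in L(A)$. The process $1+a\Delta A$ is positive, being the predictable projection of $(1+\pi^\top\Delta R)^q$. Hence $Z:=(X^\pi)^q/\cE(a\cdot A)$ is a positive local martingale, and
\[
\exp\big(|q|\,\Phi_q(\pi)\cdot A_T\big)\le1/\cE(a\cdot A)_T=Z_T(X^\pi_T)^{|q|}.
\]
By NUPBR, the right side is bounded in probability, uniformly in $\pi$. Measurable selection on the sets $\cK\cap\{|y|\le m\}$ gives bounded strategies $\pi^m$ with $0\le\Phi_q(\pi^m)\to\phi_q$. Fatou's lemma yields $\phi_q\in L(A)$.

(ii) That a finite maximal rate controls the size of the optimizer is an idea found in \cite{KK,CR}. The first-order conditions used there are not available for nonconvex sets, so we compare two powers instead.

\emph{A size bound.} Put $d(x):=f_q(1+x)-f_p(1+x)$, so that
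\begin{equation}\label{gap}
\Phi_q(y)-\Phi_p(y)=\frac{q-p}2y^\top cy+\int d(y^\top u)F(du).
\end{equation}
The function $d$ increases as $x$ moves away from zero, and $d(x)\sim(q-p)x^2/2$ at zero. At an end of $(-1,\infty)$ where $f_p(1+x)$ is unbounded, the ratio $|f_p(1+x)|/d(x)$ tends to $0$ or to $1$. Hence, for a constant $C$,
\begin{equation}\label{elem}
x^2\wedge1+|f_p(1+x)-x\I_{|x|\le1}|\le C\,d(x).
\end{equation}
Let $\cK_+:=\{y\in\cK:\Phi_p(y)\ge0\}$. On this set, both $\Phi_p$ and the expression \eqref{gap} lie in $[0,\phi_q]$. Moreover,
\[
\Phi_p(y)=\beta(y)+\frac{p-1}2y^\top cy+\int\{f_p(1+y^\top u)-y^\top u\I_{|y^\top u|\le1}\}F(du).
\]
It follows from \eqref{elem} that, for a constant $C'$ depending only on $p$ and $q$,
\begin{equation}\label{bound}
\fs(y)+\int d(y^\top u)F(du)\le C'\phi_q,\qquad y\in\cK_+ .
\end{equation}
In particular, every predictable selection of $\cK_+$ belongs to $\Gamma_p$.

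\emph{Tightness.} Let $\eta_j:=\sup_{y\in\cK_+}F(y^\top u>j)$ for $j\ge1$. This is finite by \eqref{bound} and decreases to some $\eta_\infty$. We claim that $\eta_\infty=0$ a.e. This is clear if $\cC$ is compact. If $q>0$, it follows from \eqref{bound}, because $d(x)\to\infty$ as $x\to\infty$.

In the remaining case, $p<q<0$ and NUPBR holds. Select $\pi^j\in\cK_+$ with $F((\pi^j)^\top u>j)\ge\eta_j/2$. Let $\vartheta_j$ be the first time at which $(\pi^j)^\top\Delta R>j$. On $\{\vartheta_j\le T\}$, we have $\sup_{t\le T}X^{\pi^j}_t\ge j^{1/2}$ or $\inf_{t\le T}X^{\pi^j}_t\le j^{-1/2}$. The probability of the first event tends to zero by NUPBR. That of the second is at most $j^{p/2}$, because $(X^{\pi^j})^p$ is a supermartingale. Compensating the jumps in question, we obtain
\[
\tfrac12E\big[(\eta_\infty\cdot A_T)\I_{\vartheta_j>T}\big]\le P(\vartheta_j\le T)\longrightarrow0 .
\]
This proves the claim.

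\emph{Attainment.} Fix $(\omega,t)$ outside a null set. Take a maximizing sequence for $\Phi_p$ in $\cK_+$, and let $(y_i)$ be its projection on $\cN^\perp$. The projection changes none of the quantities above. It lies in $\cK+\cN=(\cC+\cN)\cap\cC^0$, which is closed.

Suppose that, along a subsequence, $|y_i|\to\infty$ and $e_i:=y_i/|y_i|\to e$. By \eqref{bound}, $ce=0$. The budget constraint gives $e^\top u\ge0$ for $F$-almost all $u$. Fatou's lemma gives $F(e^\top u>0)\le\eta_j$ for every $j$. Hence $F(e^\top u\ne0)=0$. Finally, by \eqref{size} and the Cauchy--Schwarz inequality,
\[
|e_i^\top b|\le\frac{|\beta(y_i)|+F(|u|>1)}{|y_i|}+\fs(y_i)^{1/2}\Big(\int_{|u|\le1}|e_i^\top u|^2F(du)\Big)^{1/2}\longrightarrow0 .
\]
So the unit vector $e$ lies in $\cN\cap\cN^\perp$, which is impossible.

We may therefore assume that $y_i\to y\in\cK+\cN$. On a small ball around $u=0$, the integrals in \eqref{Phi} converge by domination. Outside this ball, $F$ is finite and the functions $f_p(1+y_i^\top u)^+$ are uniformly integrable. Indeed, they are bounded if $p<0$. If $p\ge0$, use \eqref{bound} and the fact that $f_p(1+x)/d(x)\to0$ as $x\to\infty$. Fatou's lemma gives $\Phi_p(y)\ge\phi_p$, so the supremum on $\cK$ is attained.

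\emph{Conclusion.} Select a predictable maximizer $\pi$. It belongs to $\Gamma_p$ by \eqref{bound}, and $0\le\phi_p\le\phi_q$. This settles the case $p=0$. For $p\ne0$, we have $1+p\phi_p\Delta A>0$, by the argument in (i) if $p<0$. Lemma~\ref{L:rules}(ii) and (iv) complete the proof.\epf

\pf{Lemma~\ref{L:bench}}
Let $D':=D+(q-p)\log X^\pi$. Since $e^{D'}(X^\pi)^p=e^D(X^\pi)^q>0$, we have $G_p(D',\pi)=G_q(D,\pi)$, and hence $\Psi^{D'}_p(\pi)=0$. Moreover, $c^{RD'}=c^{RD}+(q-p)c\pi$ and $\Delta D'=\Delta D+(q-p)\log(1+\pi^\top\Delta R)$. In terms of the kernel $\bar F$ of $(R,D)$, formula \eqref{diff} becomes
\begin{align*}
\Psi^{D'}_p(y)={}&(y-\pi)^\top\big(b+c^{RD}+(q-1)c\pi\big)+\frac{p-1}2(y-\pi)^\top c(y-\pi)\\
&+\int\Big\{e^v(1+\pi^\top u)^qf_p\Big(\frac{1+y^\top u}{1+\pi^\top u}\Big)-(y-\pi)^\top h(u)\Big\}\bar F(du,dv).
\end{align*}
The right side is nondecreasing in $p$. At $p=q$, it equals $\Psi^D_q(y)-\Psi^D_q(\pi)$ if $q<0$, and $\Phi_0(y)-\Phi_0(\pi)$ if $q=0$. Both are nonpositive on $\cK$.\epf

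\pf{Lemma~\ref{L:interp}}
Let $D$ be the deflator, and put $\delta:=q'/q$ and $r:=\delta/(1-\delta)$. The bounded semimartingale $e^{-rD}$ factors as $ZV$, where $Z$ is a positive local martingale and $V$ is a positive predictable process of finite variation with $V_0=1$ \cite[II.8.21]{JS}. Write $V^{1-\delta}=\cE(a\cdot A)$ with $a\in L(A)$. For $\pi\in\Gamma$, the process
\[
(X^\pi)^{q'}/\cE(a\cdot A)=\big(e^D(X^\pi)^q\big)^\delta Z^{1-\delta}
\]
is a supermartingale, by the conditional H\"older inequality. Lemma~\ref{L:rules}(iv) and (ii) give $q'\Phi_{q'}(\pi)\le a$ a.e. By measurable selection, $q'\phi_{q'}\le a$ a.e.\epf

\pf{Lemma~\ref{L:glue}}
We first pass to a conditional form of \eqref{step2}. Given $T$ and $\sigma$, choose a $4^{-j}$-step for each $j\ge1$, and let $\chi_j$ be the random variable inside the expectation in \eqref{step2}. The first index $J$ with $E[\chi_j\mid\F_\sigma]\le1/2$ is $\F_\sigma$-measurable and a.s.\ finite. After $\sigma$, use the $j$th step on $\{J=j\}$. This pasting is finite after localization, so it yields a local solution. Property \eqref{step1} is preserved, and
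\begin{equation}\label{half}
E\big[\big(1+\cE(\I_{(\sigma,\sigma']}\cdot G)_T\big)\I_{\sigma'<T}\,\big|\,\F_\sigma\big]\le\tfrac12 .
\end{equation}

Let $T\ge1$ be an integer. Start from $\sigma_0:=T-1$, and obtain $\sigma_{j+1}$ from $\sigma_j$ by such a step. By \eqref{half}, $P(\sigma_j<T)\le2^{-j}$. Thus $T$ is reached after finitely many steps, a.s. Pasting over $j$, and then over $T$, gives a local solution on $[0,\infty)$. Denote its process by $G$.

Fix $s\in[T-1,T)$ and put $Z:=\cE(\I_{(s,T]}\cdot G)$. By \eqref{step1}, $Z$ stopped at $\sigma_j$ is a martingale. Let $i\le j$. On $\{\sigma_i<s\}$ we have $Z_{\sigma_i}=1$. On the complement, \eqref{half} applies to each of the following $j-i$ steps. Therefore
\[
E[Z_{\sigma_j}\I_{\sigma_j<T}]\le P(\sigma_i<s)+2^{i-j}\le2^{-i}+2^{i-j}.
\]
Taking $j=2i\to\infty$, we obtain $E[Z_T]\ge E[Z_{\sigma_j}\I_{\sigma_j=T}]\to1$. So $Z$ is a martingale. Conditioning at successive integers gives condition (iii) of Theorem~\ref{T:char}, and the pasted local solution is a FIPP.\epf

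\end{document}
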